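# Risk Aversion Reversals under Discontinuous Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A risk-aversion reversal occurs when the more risk-averse of two individuals is the less likely to pick a lottery over its mean-preserving spread. Sung and Wincelberg (2026) proved that, when the scale of noise varies continuously with the menu, reversals are unavoidable exactly when the ratio of the utilities' curvatures is unbounded. They left discontinuous noise open. We allow arbitrary scales and identify the largest class for which their characterization holds. We then find exact conditions for the leading discontinuous models. When noise is a norm of the difference between two distributions, the outcome is governed by a single number. When both individuals use the same norm of utility contrasts and the same link, reversals are absent exactly under Ross's order. Under simple scalability with continuity but no smoothness, CARA utilities never imply reversals, and CRRA utilities imply them exactly when the smaller coefficient is at most one. Finally, one explicit noise rule removes reversals for all Arrow–Pratt ordered utilities at once.

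## 1 Introduction

Estimates of risk aversion rest on a model of how preferences turn into noisy choices. One would like such a model to predict that a more risk-averse individual rejects a mean-preserving spread more often. Logit and probit models with CARA or CRRA utility fail this test (Wilcox, 2011; Apesteguia and Ballester, 2018).

Sung and Wincelberg (2026) traced the failure to the utilities. Suppose that $A$ is more risk-averse than $B$, and let each have a noise scale that depends continuously on the menu. Their main theorem says that reversals occur for every such specification if and only if $u_B''/u_A''$ is unbounded. We call this the *curvature test*.

Continuity excludes many of the menu-dependent models in use. When the difficulty of a comparison is measured by a distance between lotteries, the scale collapses as the lotteries approach one another. When it depends on the range of prizes, it jumps as soon as a new prize receives positive probability. Sung and Wincelberg close by asking which discontinuous models generate reversals, and mention complexity and salience as examples.

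In this paper, we determine exactly how far the curvature test extends, and what replaces it in the main models where it fails.

For intuition, consider the complexity model of Shubatt and Yang (2024). The probability of choosing a lottery increases with its utility advantage divided by the area between the two distribution functions of utility. Table 1 reports this ratio for CRRA coefficients $2$ and $1$. On each of two spreads taken separately, $A$ favors the safe option more decisively than $B$. When the spreads are combined, the ranking flips. The small spread at low prizes accounts for most of $A$'s noise and drowns out the large spread, whereas $B$ barely notices it. No rare event is involved.

| $S$ versus $R$ (equally likely prizes) | $A$: $-1/x$ | | $B$: $\ln x$ |
|---|---|---|---|
| $(10,10)$ versus $(9,11)$ | 0.10 | > | 0.05 |
| $(400,400)$ versus $(200,600)$ | 0.50 | > | 0.26 |
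| $(10,10,400,400)$ versus $(9,11,200,600)$ | 0.16 | < | 0.23 |

*Table 1: Utility advantage of the safe lottery per unit of complexity.*

Continuity cannot simply be deleted from the theorem. If each individual's noise is proportional to the utility of an extra dollar at the menu's top prize, no reversal ever occurs (Proposition 1). Our main result gives the condition that takes its place. A pair of scales is *balanced* if, roughly, risk at any high prize level can be presented in a menu that $A$ finds hard and on which $B$ is not much noisier than $A$. The curvature test is valid for a class of scales containing the constant ones if and only if every pair in the class is balanced (Theorem 1). Continuous scales are balanced, as are scales that are merely bounded above and below near one menu of identical lotteries (Proposition 2).

We next turn to complexity. For arbitrary norms on differences of distributions, we reduce the question to one number, $B$'s lowest relative noise on the comparisons that $A$ finds hardest (Theorem 2). For norms of utility contrasts, which include the model of Table 1, the relevant order is that of Ross (1981) (Theorem 3). We also solve Wilcox's contextual utility model (Proposition 3).

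Finally, we study simply scalable models with no differentiability (Theorem 4). Here CARA and CRRA behave differently. The reversals of CARA can be removed throughout the family by a power transformation of utility differences. Those of CRRA cannot be removed when the smaller coefficient is at most one. Table 2 collects the conditions.

| Noise | Reversals are implied if and only if | CARA | CRRA |
|---|---|---|---|
| Balanced, including continuous | $\sup u_B''/u_A''=\infty$ | always | always |
| Utility contrasts | $\sup u_B''/u_A''=\infty$ or $\inf u_B'/u_A'=0$ | always | always |
| Contextual utility | (3) fails for every $C$ | always | iff $a\ge1$ |
| Simply scalable with continuous $H$ | $\sup u_B''/u_A''=\infty$, $u_B(\infty)=\infty$ and $u_B'(\infty)=0$ | never | iff $b\le1$ |
| Top prize | never | never | never |

*Table 2: Summary for non-affine $u_B$. The coefficients of $A$ and $B$ are $a>b>0$. CARA is defined on $\mathbb R$ and CRRA on $(0,\infty)$.*

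### 1.1 Related Literature

The closest paper is Sung and Wincelberg (2026), whose definitions we adopt and whose main theorem is a special case of our Theorem 1 and Proposition 2. We use two of their ideas: linearizing choice probabilities near one-half, and diluting a spread with a common lottery. They observe that a globally bounded ratio of scales can substitute for continuity, that the constant-error model escapes their theorem, and that Ross's order implies a bounded curvature ratio. They do not characterize the noise for which the test is valid.

Wilcox (2011) introduced contextual utility and proved its monotonicity on three fixed prizes. Apesteguia and Ballester (2018) showed that it can fail with more prizes. Proposition 3 locates the boundary for mean-preserving spreads. Keffert and Schweizer (2024) restore monotonicity by requiring it on fewer menus, whereas our positive results cover all mean-preserving spreads. They do not conflict with the impossibility result of Blavatskyy (2011), which also compares options with different means.

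Noise proportional to a distance is the subject of He and Natenzon (2024), whose earlier work on moderate expected utility uses norms. The distance in Table 1 is that of Shubatt and Yang (2024), and related models are due to Fishburn (1978) and Blavatskyy (2014). Kihlstrom, Romer and Williams (1981) and Ross (1981) showed that Arrow–Pratt comparisons can fail when both options are risky. Our proof of Theorem 3 adapts Ross's idea of comparing curvature at one wealth level with marginal utility at another.

## 2 Preliminaries

Prizes lie in $I=(\underline x,\infty)$, where $\underline x\ge-\infty$. A *lottery* is a random variable on a non-atomic probability space with values in a compact subset of $I$. Individual $i\in\{A,B\}$ has a strictly increasing, concave Bernoulli utility $u_i$ on $I$, and $U_i(X)=\mathbb E[u_i(X)]$. We write $u_i'$ for the right derivative and set
$$q=u_B'/u_A'.$$
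Throughout, $A$ is *more risk-averse* than $B$: $u_A$ is a concave, non-affine transformation of $u_B$. Equivalently, $q$ is nondecreasing and nonconstant (Pratt, 1964). CARA and CRRA utilities with coefficient $a>0$ have marginal utilities $e^{-ax}$ and $x^{-a}$.

A *link* is a continuously differentiable $F:\mathbb R\to[0,1]$ with $F'>0$ and $F(t)+F(-t)=1$. As in Sung and Wincelberg, it need not tend to one. The logistic link is denoted by $\Lambda$. A *scale* is any symmetric, strictly positive function $\sigma$ on pairs of lotteries. In a *weak expected utility* model, $i$ chooses $X$ over $Y$ with probability
$$\rho_i(X,Y)=F_i\left(\frac{U_i(X)-U_i(Y)}{\sigma_i(X,Y)}\right).$$
If a formula for a scale gives zero at a menu where the individual is indifferent, we set the scale to one there. We write $X_n\to X$ if $\mathbb E|g(X_n)-g(X)|\to0$ for every continuous $g$. A scale is *continuous* if $\sigma(X_n,Y_n)\to\sigma(X,Y)$ whenever $X_n\to X$ and $Y_n\to Y$.

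A pair $(S,R)$ is a *safe–risky menu* if the two lotteries have different distributions and $\mathbb E[g(S)]\ge\mathbb E[g(R)]$ for every concave $g$. A *reversal* is a safe–risky menu with $\rho_A(S,R)<\rho_B(S,R)$. Two utilities *imply reversals* in a framework if every noise specification that it admits has a reversal.

For a safe–risky menu, we write
$$\Delta_i=U_i(S)-U_i(R),\qquad t_i=\frac{\Delta_i}{\sigma_i(S,R)},\qquad \tau=\frac{\sigma_B(S,R)}{\sigma_A(S,R)}.$$
Thus $t_i\ge0$ is small when $i$ finds the comparison hard, and $\tau$ is $B$'s relative noise.

Following Rothschild and Stiglitz (1970), we describe the added risk by
$$G(x)=\mathbb E(x-R)^+-\mathbb E(x-S)^+=\mathbb E(R-x)^+-\mathbb E(S-x)^+\ge0.$$
If all prizes lie in $[m,M]$, then $G$ vanishes outside $(m,M)$. The *curvature* of $u_i$ is the measure with $\mu_i((x,y])=u_i'(x)-u_i'(y)$.

**Lemma 1.**

1. *For every safe–risky menu, $\Delta_i=\int G\,d\mu_i$.*
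2. *The measure $\mu_B$ has a density $\kappa$ with respect to $\mu_A$. For each $y$, we have $\kappa\le q(y)$ $\mu_A$-almost everywhere on $(\underline x,y]$.*
3. *Let $\bar\kappa$ be the $\mu_A$-essential supremum of $\kappa$. For $k\ge0$, the following are equivalent: $\bar\kappa\le k$; $ku_A-u_B$ is concave; $\Delta_B\le k\Delta_A$ on every safe–risky menu.*
4. *We have $\bar\kappa\le q(\infty)$, with equality if $u_B'(\infty)=0$.*

For smooth utilities, $\kappa=u_B''/u_A''$. In this notation, Sung and Wincelberg's theorem says that $U_A,U_B$ imply reversals under continuous scales if and only if $\bar\kappa=\infty$. By part 2, the curvature ratio can be unbounded only at high prizes.

The next lemma eliminates the links from the problem.

**Lemma 2.** *Fix the utilities and scales. Some pair of links gives no reversal if and only if there are $C,\varepsilon>0$ such that*
$$t_B\le Ct_A\quad\text{on every safe–risky menu with }t_A<\varepsilon.\tag{1}$$

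Both lemmas are proved in Appendix A.

## 3 Weak Utility Models

We first show that some restriction on scales is needed for every pair of utilities. Let $M$ be the top prize of a menu, that is, the essential supremum of $\max\{X,Y\}$.

**Proposition 1.** *If both individuals use the same link and*
$$\sigma_i(X,Y)=u_i(M+1)-u_i(M),\tag{2}$$
*then there are no reversals.*

Indeed, Lemma 1 gives $\Delta_B\le q(M)\Delta_A$, while $\sigma_B=\int_M^{M+1}q\,u_A'\,dx\ge q(M)\sigma_A$. Hence $t_B\le t_A$.

Each scale in (2) depends only on the individual's own utility, so the rule works for a whole population at once. Unlike the constant-error model, it lets choice probabilities respond to utility differences. It is even continuous under uniform convergence of lotteries. It escapes the curvature test because a high prize changes the noise however unlikely that prize is.

### 3.1 Characterization

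For a safe–risky menu with $\Delta_A>0$, define the probability measure
$$\pi(E)=\frac1{\Delta_A}\int_E G\,d\mu_A.$$
This is the share of $A$'s utility loss that arises at prize levels in $E$.

**Definition 1.** Given $u_A$, the pair $(\sigma_A,\sigma_B)$ is *balanced* if for every $\varepsilon>0$ there are $K>0$ and $m\in I$ with the following property. For each compact $E\subset[m,\infty)$ with $\mu_A(E)>0$, some safe–risky menu satisfies
$$0<t_A<\varepsilon\qquad\text{and}\qquad\tau\le K\pi(E).$$

The definition involves neither $u_B$ nor the links. It asks for one suitable menu for each $\varepsilon$ and $E$, and places no restriction on the other menus.

If $u_A'(\infty)>0$, then $\bar\kappa\le q(\infty)<\infty$ for every less risk-averse $u_B$, so constant scales avoid reversals. We therefore consider the remaining case.

**Theorem 1.** *Let $u_A'(\infty)=0$, and let $\sigma_A,\sigma_B$ be arbitrary scales. The following are equivalent.*

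1. *The pair $(\sigma_A,\sigma_B)$ is balanced.*
2. *For every less risk-averse $u_B$ with $\bar\kappa=\infty$, and all links $F_A,F_B$, there is a reversal.*

*Consequently, consider a framework that admits all links and some set of scale pairs containing $(1,1)$. The equivalence*
$$U_A,U_B\text{ imply reversals}\iff\bar\kappa=\infty$$
*holds for every less risk-averse $u_B$ if and only if every admitted pair of scales is balanced.*

The last assertion follows from the first. If $\bar\kappa<k$, then unit scales with $F_A(t)=\Lambda(kt)$ and $F_B=\Lambda$ give no reversal, so only the implication in statement 2 is at issue.

The equivalence of 1 and 2 is proved in Appendix B. It rests on the identity $\Delta_B/\Delta_A=\int\kappa\,d\pi$. Under balance, we can put risk where $\kappa$ is large without a matching rise in $B$'s noise. Without balance, there are sets of high prizes at which $B$'s noise always conceals the risk. We concentrate $B$'s curvature on these sets, as in the gliding-hump proof of the uniform boundedness principle, while keeping $B$ less risk-averse than $A$.

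There is also a version for a fixed common link, such as logit or probit, when each scale may be multiplied by any positive constant. Reversals are then avoidable exactly when (1) holds with $\varepsilon=\infty$. The same proof gives the theorem with the requirement $t_A<\varepsilon$ deleted from Definition 1.

Balance is much weaker than continuity.

**Proposition 2.** *Suppose there are a lottery $Z$ and a number $c>0$ such that*
$$\liminf_n\sigma_A(X_n,Y_n)\ge c,\qquad\limsup_n\sigma_B(X_n,Y_n)\le1/c$$
*whenever $X_n\to Z$ and $Y_n\to Z$. Then the scales are balanced for every $u_A$.*

Continuity at the single menu $(Z,Z)$ suffices, so we recover Sung and Wincelberg's theorem. The proof is in Appendix B.

## 4 Complexity and Salience

Scales that measure a distance between lotteries approach zero near $(Z,Z)$, so Proposition 2 does not apply to them. In this section we treat these scales, and then scales that depend on the range of prizes. The proofs are in Appendix C.

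### 4.1 Distances between Distributions

Let $P_X$ be the distribution of $X$, and let
$$\sigma_i(X,Y)=\|P_X-P_Y\|_i.$$
Here $\|\cdot\|_A$ and $\|\cdot\|_B$ are arbitrary norms on the compactly supported signed measures on $I$ with total mass zero. Define
$$\tau_0=\lim_{\varepsilon\downarrow0}\ \inf\{\tau:\ (S,R)\text{ is a safe–risky menu with }t_A<\varepsilon\},$$
with $\inf\emptyset=\infty$.

**Theorem 2.**

1. *If $0<\tau_0<\infty$, there are reversals for all links if and only if $\bar\kappa=\infty$.*
2. *If $\tau_0=0$, there are reversals for all links if and only if $u_B$ is not affine.*
3. *Suppose that $\tau_0=\infty$ and that $u_A$ is differentiable with $u_A'(\infty)=0$. Suppose also that for each compact interval $J$ there is $c_J>0$ with $\max_JG\le c_J\sigma_A(S,R)$ on all safe–risky menus. Then some less risk-averse $u_B$ with $\bar\kappa=\infty$ has no reversals under suitable links.*

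Under the auxiliary assumptions of part 3, the scales are thus balanced exactly when $\tau_0<\infty$. The assumption on $G$ holds whenever $A$'s norm dominates a multiple of the Wasserstein distance, since that distance bounds $G$.

For example, let
$$\sigma_i(X,Y)=\int|\mathbb P(X\le x)-\mathbb P(Y\le x)|\,w_i(x)\,dx,$$
with arbitrary continuous positive weights $w_i$. Compare a sure amount $y$, at which $u_A$ is differentiable, with the even gamble $y\pm\delta$. As $\delta\to0$, we have $t_A\to0$ and $\tau\to w_B(y)/w_A(y)$. Hence $\tau_0<\infty$. An unbounded curvature ratio then forces reversals, however quickly $w_B/w_A$ grows at high prizes.

### 4.2 Utility Contrasts

In many models an individual's scale is computed from her own utility. Let $N$ be a norm on bounded random variables such that $N(D)\le N(D')$ whenever $|D'|$ first-order stochastically dominates $|D|$. Every $L^p$ norm with $1\le p\le\infty$ qualifies. A *contrast scale* has the form
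$$\sigma_i(X,Y)=N\big(u_i(X)-u_i(Y)\big).$$
The lotteries may be matched state by state, or rank by rank, in which case they are first replaced by comonotone copies.

The $L^1$ norm with rank-by-rank matching gives the model of Table 1. Under the $L^\infty$ norm, noise is determined by the largest, or most salient, contrast. Write $\underline q=\inf_Iq$.

**Theorem 3.**

1. *If both individuals use the same norm, matching and link, there are no reversals if and only if $\bar\kappa\le\underline q$.*
2. *In the framework where norms, matchings and links may all differ, $U_A,U_B$ imply reversals if and only if there is no finite $C$ with $\bar\kappa\le C\underline q$.*

For smooth utilities with negative second derivatives, the first condition reads
$$\frac{u_B''(x)}{u_A''(x)}\le\frac{u_B'(y)}{u_A'(y)}\qquad\text{for all }x,y.$$
This is Ross's order. Part 1 therefore characterizes that order by stochastic choice, and the characterization is the same for every contrast norm. Whenever it fails, four equally likely states suffice for a reversal.

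Part 1 uses only the strict monotonicity of the link. It also covers the scale $\operatorname{sd}(D)$, where $D=u_i(X)-u_i(Y)$, which appears in decision field theory (Busemeyer and Townsend, 1993). The reason is that $\mathbb E[D]/\operatorname{sd}(D)$ is a strictly increasing function of $\mathbb E[D]/\|D\|_2$.

Contrast scales rule out more utilities than continuous ones do. If $u_B'(\infty)=0$, then $\bar\kappa=q(\infty)>\underline q$, so a common specification always produces reversals. Even with heterogeneous specifications, the equicautious HARA pair $\ln x$ and $\ln(1+x)$ implies reversals on $(0,\infty)$, although $\bar\kappa=1$.

### 4.3 Contextual Utility

Wilcox's scale is $\sigma_i=u_i(M)-u_i(m)$, where $m$ and $M$ are the bottom and top prizes of the menu.

**Proposition 3.** *Under contextual utility, some pair of links gives no reversal if and only if there is a finite $C$ such that, for all $m<M$,*
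$$\kappa\le C\,\frac{u_B(M)-u_B(m)}{u_A(M)-u_A(m)}\qquad\mu_A\text{-almost everywhere on }(m,M).\tag{3}$$
*With a common link, there are no reversals if and only if (3) holds with $C=1$.*

The fraction in (3) is an average of $q$ with weights $u_A'$, so it falls as $m$ falls. For CARA it tends to zero as $m\to-\infty$, and reversals are implied.

For CRRA with $a>b>0$, we have $\kappa(x)=(b/a)x^{a-b}$. As $m\downarrow0$, the fraction tends to $\frac{1-a}{1-b}M^{a-b}$ if $a<1$, and to zero otherwise. Reversals are therefore implied exactly when $a\ge1$. With a common link, they are absent exactly when $a<1$ and $b(1-b)\le a(1-a)$, that is, when $a+b\le1$.

## 5 Simply Scalable Models

A *simply scalable* model (Tversky and Russo, 1969) has the form
$$\rho_i(X,Y)=H_i(U_i(X),U_i(Y)),$$
where $H_i:\mathbb R^2\to[0,1]$ is strictly increasing in its first argument and $H_i(s,r)+H_i(r,s)=1$. Sung and Wincelberg show that these are weak expected utility models, with a continuous scale when $H_i$ is differentiable and its first partial derivative is continuous and positive. We require only that $H_i$ be continuous. The scale may then be discontinuous at indifference.

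**Theorem 4.** *The utilities $U_A,U_B$ imply reversals among simply scalable models with continuous $H_A,H_B$ if and only if*
$$\bar\kappa=\infty,\qquad u_B(\infty)=\infty,\qquad u_B'(\infty)=0.\tag{4}$$
*When (4) holds, for every $z\in I$ and $s>u_B(z)$ there are safe–risky menus of two-prize lotteries along which*
$$\rho_A\to\tfrac12\qquad\text{and}\qquad\rho_B\to H_B(s,u_B(z)).$$

The proof is in Appendix D. CRRA utilities satisfy (4) exactly when $b\le1$. Their reversals can then be large. If $B$'s choices become certain as the utility gap grows, there are menus on which $B$ almost always takes the safe lottery while $A$ chooses nearly at random.

CARA utilities are bounded above, so they never satisfy (4). In fact, one formula covers the whole family.

**Corollary 1.** *For any link $F$, the Fechnerian models*
$$\rho_a(X,Y)=F\big(\operatorname{sgn}(d)\,|d|^{1/a}\big),\qquad d=\mathbb E[e^{-aY}]-\mathbb E[e^{-aX}],$$
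*have no reversals between any two CARA coefficients. The same holds for CRRA coefficients above one, with exponent $1/(a-1)$ and $d=\mathbb E[Y^{1-a}]-\mathbb E[X^{1-a}]$.*

The impossibility result for Fechnerian CARA models thus depends on the links having a finite, positive slope at zero. Outside simple scalability, continuity of choice probabilities forces no reversals at all.

**Corollary 2.** *Fix $z\in I$. For every $u_A,u_B$ there is a continuous, odd, strictly increasing $\phi$ such that*
$$\rho_A(X,Y)=\Lambda\big(\phi(U_A(X)-U_A(Y))\big),\qquad
\rho_B(X,Y)=\Lambda\left(\frac{U_B(X)-U_B(Y)}{1+\mathbb E(X-z)^++\mathbb E(Y-z)^+}\right)$$
*have no reversals.*

## 6 Conclusion

The curvature test holds for balanced noise and for no larger class. Measuring complexity by a weighted Wasserstein distance does not rescue CARA or CRRA, and measuring it by utility contrasts excludes further utilities. On the other hand, an analyst who wants to keep these families can do so by scaling noise at the top prize or, for CARA, by transforming utility differences.

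Our results concern expected utility and binary menus ordered by mean-preserving spreads. We have not addressed other preferences or wider notions of a safer lottery. Whether the reversal-free specifications fit observed choices is an empirical question.

## Appendix A. Proofs of Lemmas 1 and 2

We use the standard fact that an inequality between locally finite Borel measures on an interval holds on all Borel sets if it holds on all compact subintervals, or on all subintervals $(x,y]$.

**Proof of Lemma 1.** Let $[m,M]$ contain all prizes in its interior. For $z\in[m,M]$,
$$u_i(z)=u_i(M)-u_i'(M)(M-z)-\int_{(m,M]}(x-z)^+\,\mu_i(dx).$$
Taking expectations and using $\mathbb E[S]=\mathbb E[R]$ gives part 1.

For $x<x'\le y$, monotonicity of $q$ gives
$$\mu_B((x,x'])=q(x)u_A'(x)-q(x')u_A'(x')\le q(x')\mu_A((x,x'])\le q(y)\mu_A((x,x']).$$
Thus $\mu_B\le q(y)\mu_A$ on $(\underline x,y]$, and part 2 follows from the Radon–Nikodym theorem.

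The function $ku_A-u_B$ is concave if and only if $k\mu_A-\mu_B\ge0$, that is, $\bar\kappa\le k$. Its concavity implies $\Delta_B\le k\Delta_A$. Conversely, this inequality for a two-prize lottery and its mean is the definition of concavity. This proves part 3.

Part 2 gives $\bar\kappa\le q(\infty)$. If $u_B'(\infty)=0$, then $u_B'(x)=\mu_B((x,\infty))\le\bar\kappa\,u_A'(x)$ for all $x$, which is the reverse inequality. ∎

**Proof of Lemma 2.** Suppose $F_A,F_B$ give no reversal, and take $C>F_A'(0)/F_B'(0)$. There is $\varepsilon>0$ such that $F_A(t)\le F_B(Ct)$ for $0\le t<\varepsilon$. If $t_A<\varepsilon$, then
$$F_B(t_B)\le F_A(t_A)\le F_B(Ct_A),$$
so $t_B\le Ct_A$.

Conversely, assume (1). Let $c=2\Lambda(C\varepsilon)-1\in(0,1)$, and define
$$F_A(t)=\Lambda(Ct),\qquad F_B(t)=\tfrac12+c\big(\Lambda(t)-\tfrac12\big).$$
If $t_A<\varepsilon$, then $F_B(t_B)\le\Lambda(t_B)\le F_A(t_A)$. Otherwise, $F_B(t_B)<\Lambda(C\varepsilon)\le F_A(t_A)$. ∎

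## Appendix B. Proofs of Theorem 1 and Proposition 2

**Proof of Theorem 1.** *Balance forces reversals.* Let the scales be balanced and let $\bar\kappa=\infty$. Suppose some links give no reversal. Take $C,\varepsilon$ from Lemma 2, and then $K,m$ from Definition 1.

By Lemma 1, $\kappa$ is essentially bounded on $(\underline x,m]$. By inner regularity, there is therefore a compact $E\subset[m,\infty)$ with $\mu_A(E)>0$ on which $\kappa>CK$. Balance gives a menu with $0<t_A<\varepsilon$ and $0<\tau\le K\pi(E)$. For this menu,
$$\frac{t_B}{t_A}=\frac1\tau\int\kappa\,d\pi>\frac{CK\pi(E)}{\tau}\ge C,$$
contradicting (1).

*Without balance, the test fails.* Let $\varepsilon$ be a value for which Definition 1 fails. Since $u_A'(\infty)=0$, we can recursively choose points $m_n$ and compact sets $E_n\subset(m_n,\infty)$, for $n\ge1$, such that
$$m_{n+1}>\max E_n,\qquad u_A'(m_n)\le4^{-n},\qquad\mu_A(E_n)>0,$$
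and
$$\tau>4^n\pi(E_n)\quad\text{on every safe–risky menu with }0<t_A<\varepsilon.\tag{5}$$
The sets $E_n$ are disjoint, $m_n\to\infty$, and $\mu_A(E_n)\le u_A'(m_n)\le4^{-n}$. Define
$$\kappa=\sum_{n\ge1}2^n\mathbf 1_{E_n},\qquad u_B'(x)=1+\int_{(x,\infty)}\kappa\,d\mu_A.$$
The function $u_B'$ is right-continuous and nonincreasing, with values in $[1,2]$. It is thus the right derivative of a strictly increasing concave utility $u_B$. This utility has $\mu_B=\kappa\mu_A$ and $\bar\kappa=\infty$.

We check that $B$ is less risk-averse. Fix $x<y$. If $E_n$ meets $(x,y]$, then $y>m_n$, so $q(y)\ge1/u_A'(y)\ge4^n$. Hence $\kappa\le q(y)$ on $(x,y]$, and
$$u_B'(x)\le u_B'(y)+q(y)\big(u_A'(x)-u_A'(y)\big)=q(y)u_A'(x).$$
So $q$ is nondecreasing. It is nonconstant because it tends to infinity.

On a menu with $0<t_A<\varepsilon$, (5) gives
$$\frac{\Delta_B}{\Delta_A}=\sum_n2^n\pi(E_n)\le\tau\sum_n2^{-n}=\tau,$$
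so $t_B\le t_A$. If $t_A=0$, then $G=0$ $\mu_A$-almost everywhere, and $t_B=0$. By Lemma 2, some links give no reversal. ∎

The remaining proofs use one family of menus. For a compact interval $J=[x_1,x_2]\subset I$, possibly a point, and small $h>0$, the *$h$-stretch of $J$* is
$$S=(x_1,x_2),\qquad R=(x_1-h,x_2+h),$$
on two equally likely states. This is a safe–risky menu. Its function $G$ takes values in $[0,h/2]$, equals $h/2$ on $J$, and vanishes outside $(x_1-h,x_2+h)$. Thus $2G/h\to\mathbf 1_J$ as $h\downarrow0$, and dominated convergence gives
$$\Delta_i=\frac h2\big(\mu_i(J)+o(1)\big).\tag{6}$$

**Proof of Proposition 2.** Let $E$ be compact with $\mu_A(E)>0$. Choose an open $O$ with $E\subset O\subset I$ and $\mu_A(O)<2\mu_A(E)$. Some component $O'$ of $O$ satisfies $\mu_A(O')<2\mu_A(E\cap O')$. Let $J$ be the convex hull of the compact set $E\cap O'$. Along the stretches of $J$,
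$$\pi(E)\to\frac{\mu_A(E\cap J)}{\mu_A(J)}>\frac12.$$
Fix a stretch $(S,R)$ with $\pi(E)>1/2$.

Let $S_n,R_n$ pay the prizes of $S,R$ on two disjoint events of probability $1/(2n)$ each, and let both equal $Z$ elsewhere. These are safe–risky menus with risk function $G/n$, so they have the same measure $\pi$. Also $S_n\to Z$ and $R_n\to Z$. Hence $0<t_A\to0$ and $\limsup\tau\le c^{-2}$. Definition 1 holds with $K=4c^{-2}$ and any $m$. ∎

## Appendix C. Proofs of Theorems 2 and 3 and Proposition 3

**Proof of Theorem 2.** For parts 1 and 2, it suffices to show that, when $\tau_0<\infty$, some links give no reversal if and only if $\bar\kappa\le C\tau_0$ for some finite $C$.

Assume this inequality. If $\bar\kappa=0$, then $t_B=0$ on every safe–risky menu. Otherwise $\tau_0>0$, and there is $\varepsilon>0$ such that $t_A<\varepsilon$ implies $\tau\ge\tau_0/2$. On these menus $t_B\le\bar\kappa t_A/\tau\le2Ct_A$, and Lemma 2 applies.

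Conversely, assume (1). Choose safe–risky menus $(S_n,R_n)$ with $t_A\to0$ and $\tau\to\tau_0$, and put
$$\nu_n=\frac{P_{S_n}-P_{R_n}}{\sigma_A(S_n,R_n)}.$$
Then $\|\nu_n\|_A=1$, $\|\nu_n\|_B\to\tau_0$, $\int u_A\,d\nu_n\to0$ and $\int u_B\,d\nu_n\ge0$.

Fix any safe–risky menu $(S,R)$, with utility differences $\Delta_A,\Delta_B$, and let $\nu=P_S-P_R$. For $0<s<1/\|\nu\|_A$, mix $(S_n,R_n)$ with $(S,R)$ so that the difference of distributions is a positive multiple of $\nu_n+s\nu$. The result is a safe–risky menu, with ratios
$$t_i^n=\frac{\int u_i\,d(\nu_n+s\nu)}{\|\nu_n+s\nu\|_i}.$$
By the triangle inequality,
$$\limsup_nt_A^n\le\frac{s\Delta_A}{1-s\|\nu\|_A},\qquad\liminf_nt_B^n\ge\frac{s\Delta_B}{\tau_0+s\|\nu\|_B}.$$
For small $s$, the first bound is below $\varepsilon$, so (1) yields
$$\Delta_B\le C\,\frac{\tau_0+s\|\nu\|_B}{1-s\|\nu\|_A}\,\Delta_A.$$
Letting $s\downarrow0$ and applying Lemma 1 gives $\bar\kappa\le C\tau_0$.

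For part 3, by Theorem 1 it suffices to show that the scales are not balanced. Choose $\varepsilon$ such that $t_A<\varepsilon$ implies $\tau\ge1$. Given $K$ and $m$, choose $\varepsilon'>0$ such that $t_A<\varepsilon'$ implies $\tau>K$.

Since $u_A'(\infty)=0$, some compact interval $J\subset[m,\infty)$ has $\mu_A(J)>0$. Since $u_A$ is differentiable, $\mu_A$ has no atoms, so there is a compact $E\subset J$ with
$$0<\mu_A(E)<\frac{\varepsilon'}{Kc_J}.$$
If $0<t_A<\varepsilon'$, then $\tau>K\ge K\pi(E)$. If $\varepsilon'\le t_A<\varepsilon$, then $\pi(E)\le c_J\mu_A(E)/t_A<1/K$, so again $\tau>K\pi(E)$. ∎

**Proof of Theorem 3.** *Sufficiency.* Suppose $\bar\kappa\le C\underline q$ with $C>0$, and give both individuals the same norm and matching. If $\bar\kappa=0$, then $t_B=0$. Otherwise $\underline q>0$, and
$$|u_B(x)-u_B(y)|\ge\underline q\,|u_A(x)-u_A(y)|$$
implies $\sigma_B\ge\underline q\,\sigma_A$. Since $\Delta_B\le\bar\kappa\Delta_A$, in either case $t_B\le Ct_A$. There are therefore no reversals when $F_A(t)=F_B(Ct)$. For part 1, take $C=1$.

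*Necessity.* Suppose there are no reversals under norms $N_A,N_B$. Then (1) holds, and it holds with $C=1$ if the link is common.

Fix $J=[x_1,x_2]$ and a point $y\notin\{x_1,x_2\}$ at which both utilities are differentiable. Let
$$r(\delta)=\sum_{i\in\{A,B\}}\big[2u_i(y)-u_i(y-\delta)-u_i(y+\delta)\big],\qquad h=\sqrt{\delta\,r(\delta)}+\delta^2.$$
Both summands are nonnegative and $o(\delta)$. Hence $h=o(\delta)$ and $r(\delta)=o(h)$. On four fixed, equally likely states, consider the safe–risky menu
$$S=(x_1,x_2,y,y),\qquad R=(x_1-h,\ x_2+h,\ y-\delta,\ y+\delta).$$
For small $\delta$ these lotteries are comonotone, so the two matchings give the same scale.

By (6) and $r(\delta)=o(h)$, the stretch of $J$ determines the utility difference:
$$\Delta_i=\frac h4\big(\mu_i(J)+o(1)\big).$$
The spread at $y$ determines the noise. With $W=(0,0,1,-1)$, we have $u_i(S)-u_i(R)=\delta u_i'(y)W+o(\delta)$ in every state. Since $N_i(D)\le N_i(1)\|D\|_\infty$,
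$$\sigma_i(S,R)=\delta\big(u_i'(y)N_i(W)+o(1)\big).$$
In particular $t_A\to0$, so $t_B\le Ct_A$ for small $\delta$. Multiplying by $4\delta/h$ and taking limits gives
$$\mu_B(J)\le C\,\frac{N_B(W)}{N_A(W)}\,q(y)\,\mu_A(J).$$
This holds for all but countably many $y$. As $q$ is monotone, we may replace $q(y)$ by $\underline q$. Since $J$ was arbitrary,
$$\bar\kappa\le C\,\frac{N_B(W)}{N_A(W)}\,\underline q.$$
In part 1 the factor multiplying $\underline q$ is one. ∎

**Proof of Proposition 3.** Since $G$ vanishes outside $(m,M)$, condition (3) gives $t_B\le Ct_A$ on every safe–risky menu. Taking $C>0$ and $F_A(t)=F_B(Ct)$ proves sufficiency.

Conversely, the absence of reversals gives (1), with $C=1$ for a common link. For $J=[x_1,x_2]\subset(m,M)$, take
$$S=(x_1,x_2,m,M),\qquad R=(x_1-h,x_2+h,m,M)$$
on four equally likely states. For small $h$, (6) gives
$$t_i=\frac h4\cdot\frac{\mu_i(J)+o(1)}{u_i(M)-u_i(m)}.$$
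Apply (1), divide by $h$, and let $h\downarrow0$. Then $\mu_B(J)$ is at most $\mu_A(J)$ times the right side of (3). Since $J$ was arbitrary, (3) follows. ∎

## Appendix D. Proofs of Theorem 4 and Its Corollaries

We begin with two bounds that hold even when $\bar\kappa=\infty$. The second is a truncation inequality in the spirit of Steffensen's classical inequality.

**Lemma 3.** *Fix $z\in I$. For every safe–risky menu and every $m\ge z$,*
$$\Delta_B\le q(m)\Delta_A+\big(u_B'(m)-u_B'(\infty)\big)\,\mathbb E(R-z)^+.\tag{7}$$
*If $u_B$ is bounded above, then for every $m\in I$,*
$$\Delta_B\le q(m)\Delta_A+\eta(m),\qquad\eta(m)=\int_m^\infty\big(u_B'-q(m)u_A'\big)\,dx,\tag{8}$$
*and $0\le\eta(m)\to0$ as $m\to\infty$.*

**Proof.** For (7), split $\int G\,d\mu_B$ at $m$. By Lemma 1, the part over $(\underline x,m]$ is at most $q(m)\Delta_A$. Above $m$, we have $G\le\mathbb E(R-z)^+$, and $\mu_B((m,\infty))=u_B'(m)-u_B'(\infty)$.

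For (8), let $v$ and $w$ be antiderivatives of $(q(m)-q)^+u_A'$ and $(q-q(m))^+u_A'$. Up to a constant, $u_B=q(m)u_A-v+w$. The derivative of $v$ is a product of nonnegative nonincreasing functions, so $v$ is concave and $\mathbb E[v(S)]\ge\mathbb E[v(R)]$. The function $w$ is nondecreasing with total increase $\eta(m)$, so $\mathbb E[w(S)]-\mathbb E[w(R)]\le\eta(m)$. Finally, $\eta(m)\le u_B(\infty)-u_B(m)\to0$. ∎

Given a function $e\ge0$ with $e(m)\to0$ as $m\to\infty$, define
$$\phi_e(t)=t+\inf_{m\ge z}\,[q(m)t+e(m)]\qquad(t\ge0).$$
The infimum is concave and nondecreasing in $t$, equals zero at $t=0$, and tends to zero as $t\downarrow0$. Hence $\phi_e$ extends to a continuous, odd, strictly increasing function on $\mathbb R$. Let $\phi$ be this function for $e(m)=u_B'(m)-u_B'(\infty)$. By (7),
$$\Delta_B\le\big(1+\mathbb E(R-z)^+\big)\,\phi(\Delta_A).\tag{9}$$

**Proof of Theorem 4.** Positive affine changes of the utilities can be absorbed into $H_A,H_B$. We may thus assume that $u_A(z)=u_B(z)=0$ and $q(z)=1$.

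*Suppose (4) holds.* By Lemma 1, $q(\infty)=\infty$. For $x\ge m\ge z$, we have $u_A(x)\le u_A(m)+u_B(x)/q(m)$. Since $u_B(\infty)=\infty$, it follows that $u_A(x)/u_B(x)\to0$. Also $u_B(x)/x\to0$, because $u_B'(\infty)=0$.

Fix $s>0$. For large $x$, let $S$ pay $x$ with probability $p=s/u_B(x)$, and $z$ otherwise. For $x'>x$, let $R$ pay $x'$ with probability $p(x-z)/(x'-z)$, and $z$ otherwise. Then $R$ is a mean-preserving spread of $S$, and $U_B(S)=s$. Choose $x'$ so large that
$$0\le U_B(R)=p(x-z)\frac{u_B(x')}{x'-z}\le\frac1{x-z}.$$
As $x\to\infty$, we also have
$$0\le U_A(R)\le U_A(S)=s\,\frac{u_A(x)}{u_B(x)}\to0.$$
By continuity, $\rho_A\to H_A(0,0)=1/2$ and $\rho_B\to H_B(s,0)>1/2$.

*Suppose (4) fails.* There are three cases.

If $\bar\kappa<\infty$, choose $k>\bar\kappa$ and take $H_A(s,r)=\Lambda(k(s-r))$ and $H_B(s,r)=\Lambda(s-r)$.

If $u_B$ is bounded above, (8) gives $\Delta_B\le\phi_\eta(\Delta_A)$. Take $H_A(s,r)=\Lambda(\phi_\eta(s-r))$ and $H_B(s,r)=\Lambda(s-r)$.

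In the remaining case, $\bar\kappa=\infty$ and $u_B'(\infty)>0$. Then $q(\infty)=\infty$, so $u_A'(\infty)=0$. Our normalization gives $q\le1$ below $z$ and $q\ge1$ above $z$, so $u_B-u_A\ge0$ everywhere. The slope of $u_B-u_A$ has a positive limit at infinity. Hence there is $C>0$ such that
$$1+(x-z)^+\le C\big(1+u_B(x)-u_A(x)\big)\qquad\text{for all }x\in I.$$
Write $r^-=\max\{-r,0\}$. Taking expectations gives
$$1+\mathbb E(R-z)^+\le C\big(1+U_B(R)^+\big)\big(1+U_A(R)^-\big).$$
Together with (9), this yields
$$\frac{\Delta_B}{1+U_B(R)^+}\le C\big(1+U_A(R)^-\big)\phi(\Delta_A).\tag{10}$$
For $s\ge r$, define
$$H_A(s,r)=\Lambda\big(C(1+r^-)\phi(s-r)\big),\qquad H_B(s,r)=\Lambda\left(\frac{s-r}{1+r^+}\right).$$
On this region both functions are continuous, strictly increasing in $s$, strictly decreasing in $r$, and equal to $1/2$ when $s=r$. Setting $H_i(r,s)=1-H_i(s,r)$ therefore defines simply scalable models with continuous $H_i$. By (10), they have no reversals. ∎

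**Proof of Corollary 1.** For CARA, and for CRRA with coefficients above one, both utilities are bounded above and $u_A(\infty)-u_A(m)$ takes every positive value. Given a safe–risky menu, choose $m$ so that this value equals $\Delta_A>0$. Then (8) reduces to
$$\Delta_B\le u_B(\infty)-u_B(m).$$
For CARA, this says that $(b\Delta_B)^{1/b}\le e^{-m}=(a\Delta_A)^{1/a}$. For CRRA, it says that
$$\big((b-1)\Delta_B\big)^{1/(b-1)}\le\frac1m=\big((a-1)\Delta_A\big)^{1/(a-1)}.$$
Applying $F$ completes the proof. ∎

**Proof of Corollary 2.** On a safe–risky menu, $B$'s denominator is at least $1+\mathbb E(R-z)^+$. By (9), $\rho_B(S,R)\le\Lambda(\phi(\Delta_A))=\rho_A(S,R)$. ∎
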